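# A short proof of the Helffer–Kordyukov expansion for a magnetic well

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helffer and Kordyukov proved a complete semiclassical expansion for the low-lying eigenvalues of the magnetic Laplacian on a surface, when the field has a unique, positive, non-degenerate minimum. We give a short elementary proof. One lemma on polynomials computes the $h^2$ coefficient, produces quasimodes to all orders and, together with Rellich's compactness theorem, shows that there are no other low-lying eigenvalues.

## 1. Introduction

Let $(M,g)$ be a compact oriented Riemannian surface and $A$ a smooth real 1-form on $M$. Write $dA=b\,dx_g$. For $h>0$, let $\lambda_0(h)\le\lambda_1(h)\le\cdots$ be the eigenvalues of
$$H^h=(ih\,d+A)^*(ih\,d+A),$$
with Dirichlet conditions on $\partial M$.

As in [HK1], assume that $b_0=\min b$ is positive and is attained at a single point $x_0$, that $x_0$ is interior, and that $\frac12\operatorname{Hess}b(x_0)$ has positive eigenvalues $\alpha,\beta$. Put
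$$a=\sqrt\alpha+\sqrt\beta,\qquad \mu_j=\frac{2\sqrt{\alpha\beta}}{b_0}\,j+\frac{a^2}{2b_0}\qquad(j=0,1,2,\dots).$$

**Theorem.** *For each $j\ge0$, the eigenvalue $\lambda_j(h)$ is simple for small $h$. There are real numbers $c_{j,0}=\mu_j,\ c_{j,1},\ c_{j,2},\dots$ such that, for every $N\ge 0$,*
$$\lambda_j(h)=hb_0+h^2\sum_{k=0}^Nc_{j,k}h^k+O(h^{N+3})\qquad(h\to0).$$

This contains the main result of [HK1], namely its Theorems 1.1 and 1.2. The first is the case $N=0$, with the weaker error bounds $-Ch^{19/8}$ and $+Ch^{5/2}$. The second is the complete expansion, stated there in powers of $h^{1/2}$. We do not treat the separate results of [HK1] on higher Landau levels and spectral gaps.

### Earlier proofs

Helffer and Morame [HM] obtained two terms for $\lambda_0$ in the flat case. For general $j$, the following approaches are known.

* **The original proof [HK1].** Quasimodes are built using normal coordinates, a partial Fourier transform, a long computation with Hermite functions and curvature terms, and an iteration with two levels of solvability conditions. The lower bound uses an auxiliary operator, weighted eigenfunction estimates from [HM], and the explicit spectrum of a quadratic Hamiltonian.
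* **Microlocal reduction.** In the flat case, this was done by a Grushin problem [HK2], by a quantized Birkhoff normal form [RV], and with operator-valued symbols [MRV]. Morin [Mor] extended the normal form to manifolds.
* **Toeplitz reduction.** Kordyukov [K] treats Bochner Laplacians on closed symplectic manifolds, using Agmon estimates, generalized Bergman kernels and the Berezin–Toeplitz calculus.
* **WKB constructions** ([BR] in the flat analytic case, [GNRV] on surfaces). These produce quasimodes by solving eikonal and singular transport equations. They rely on [HK1] to identify the corresponding eigenvalues.

The absence of half-integer powers is known from [HK2] in the flat case and from [GNRV] on surfaces. The microlocal and Toeplitz methods also give results beyond the Theorem, on more highly excited states or in higher dimensions.

### What is new

The contribution is the proof, which rests on two observations.

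1. Take trial amplitudes of the form $f+hp$, where $f$ is a holomorphic polynomial and $p$ is any polynomial. The singular perturbation problem then becomes regular, and every order is solved by the same triangular linear algebra (Lemma 1). No integral is evaluated and no curvature term is computed.
2. The solvability statement that produces the quasimodes also excludes other eigenvalues, by duality. Limits of rescaled eigenfunctions are orthogonal to the range in Lemma 1, and this range has codimension at most one. This replaces the whole lower-bound analysis.

There are no Agmon estimates, comparison operators, pseudodifferential or Fourier integral operators, Bergman kernels or transport equations.

Several ingredients are borrowed. Inequality (2) is classical; see [Mon]. Holomorphic functions times $e^{-\phi/h}$ go back to Aharonov and Casher [AC]. Formula (5) and the Gaussian $e^{-\phi_0}$ appear in [BR, GNRV]. The operator $T$ in Lemma 1 is an algebraic form of the Toeplitz model operator of [K]. Passing to the limit against corrected test functions is a device from homogenization; compare [E].

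Besides calculus and the spectral theorem, we use three textbook facts.

* **Isothermal coordinates.** Near each interior point there is a positively oriented coordinate $z=x+iy$ in which $g=\rho\,(dx^2+dy^2)$, with $\rho$ smooth and positive.
* **Rellich's theorem.** A sequence on which $\int_{\mathbb C}\big(|\nabla v|^2+(1+|z|^2)|v|^2\big)$ is bounded has a subsequence that converges in $L^2(\mathbb C)$.
* **Completeness of Hermite functions.** For $s,t>0$, polynomials in $x,y$ times $e^{-sx^2-ty^2}$ are dense in $L^2(\mathbb C)$.

We write $\partial=\frac12(\partial_x-i\partial_y)$, $\bar\partial=\frac12(\partial_x+i\partial_y)$ and $\mathcal P=\mathbb C[z,\bar z]$. Unmarked norms and inner products are $L^2$ ones on $M$. Integrals over $\mathbb C$ use Lebesgue measure. Constants $c,C>0$ do not depend on $h$.

## 2. Factorization and rescaling

### Factorization

In an isothermal chart, put $P_1=ih\partial_x+A_1$ and $P_2=ih\partial_y+A_2$. Since $[P_1,P_2]=ihb\rho$,
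$$H^h=\rho^{-1}(P_1^2+P_2^2)=hb+\rho^{-1}(P_1-iP_2)(P_1+iP_2).\tag{1}$$
The last term is $2D^*D$, where $Du=\frac12(P_1+iP_2)u\,d\bar z$ is the $(0,1)$-part of $(ih\,d+A)u$. The operator $D$ does not depend on the chart, so
$$\|(ih\,d+A)u\|^2\ge h\int_Mb\,|u|^2\,dx_g\qquad(u\in H^1_0(M)).\tag{2}$$
Thus the operator
$$L_h=h^{-2}(H^h-hb_0)$$
is non-negative. We must expand its eigenvalues $\nu_j(h)=h^{-2}(\lambda_j(h)-hb_0)$.

### Choice of chart and gauge

Centre the chart at $x_0$. After a dilation and a rotation,
$$\rho(0)=\frac2{b_0},\qquad b=b_0+\frac2{b_0}(\alpha x^2+\beta y^2)+O(|z|^3).$$
Put
$$\kappa=\frac{\sqrt\alpha-\sqrt\beta}{a}\in(-1,1),\qquad w=\bar z+\kappa z=\frac2a\big(\sqrt\alpha\,x-i\sqrt\beta\,y\big).$$
Then
$$b=b_0+\mu_0|w|^2+O(|z|^3),\qquad \mu_j=\mu_0\big(1+(1-\kappa^2)j\big).\tag{3}$$

The positive definite form $\phi_0=\frac12\big((1+\kappa)x^2+(1-\kappa)y^2\big)$ satisfies $2\partial\phi_0=w$ and $\Delta\phi_0=2=(b\rho)(0)$. Choose a smooth real function $\phi$ near $0$ with
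$$\Delta\phi=b\rho,\qquad \phi=\phi_0+O(|z|^3).$$
To get one, take the logarithmic potential of a cut-off of $b\rho$ and subtract a harmonic polynomial of degree at most two. Fix a disc $\Omega$ centred at $0$, so small that everything is smooth near $\overline\Omega$ and
$$\phi\ge c|z|^2\ \text{ and }\ b-b_0\ge c|z|^2\ \text{ on }\Omega,\qquad b-b_0\ge c\ \text{ on }M\setminus\Omega.\tag{4}$$

The form $A-(-\phi_y\,dx+\phi_x\,dy)$ is closed near $\overline\Omega$. It therefore equals $d\theta$ on $\Omega$ for some real $\theta\in C^\infty(M)$. Conjugating $H^h$ by $e^{i\theta/h}$, we may assume that $A=-\phi_y\,dx+\phi_x\,dy$ on $\Omega$. In particular, $|A|\le C|z|$ there.

Now $P_1+iP_2=2i(h\bar\partial+\phi_{\bar z})$ and $P_1-iP_2=2i(h\partial-\phi_z)$. So (1) becomes
$$e^{\phi/h}H^he^{-\phi/h}=hb+4h\rho^{-1}(2\phi_z-h\partial)\bar\partial\qquad\text{on }\Omega.\tag{5}$$

### Rescaling

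Write $h=\varepsilon^2$, where $\varepsilon$ may have either sign. On the disc $\Omega/\varepsilon$ define
$$K_\varepsilon=\frac4{\rho(\varepsilon z)}\Big(\frac{2\phi_z(\varepsilon z)}{\varepsilon}-\partial\Big)\bar\partial,\qquad V_\varepsilon=\frac{b(\varepsilon z)-b_0}{\varepsilon^2}.$$
By (5), the dilation by $\varepsilon$ turns $e^{\phi/h}L_he^{-\phi/h}$ into $\varepsilon^{-2}K_\varepsilon+V_\varepsilon$.

Write $F=O_{\rm pol}(\varepsilon^n)$ if $|F(z)|\le C|\varepsilon|^n(1+|z|)^k$ on $\Omega/\varepsilon$, with $C$ and $k$ independent of $\varepsilon$. Each coefficient of $K_\varepsilon$ and $V_\varepsilon$ has the form $\varepsilon^{-m}\psi(\varepsilon z)$, where $\psi$ is smooth and $O(|z|^m)$. By Taylor's formula, for every $N$ it equals a polynomial in $\varepsilon,z,\bar z$ plus $O_{\rm pol}(\varepsilon^{N+1})$. The terms of order zero are
$$K_0=2b_0(w-\partial)\bar\partial,\qquad V_0=\mu_0|w|^2.$$

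Fix a real $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $0$. For a function $F$ on $\Omega/\varepsilon$, define a function on $M$ by
$$U_\varepsilon F(z)=\varepsilon^{-1}\chi(z)\,e^{-\phi(z)/h}F(z/\varepsilon).$$
We have $e^{-\phi(\varepsilon z)/h}\le e^{-c|z|^2}$ on $\Omega/\varepsilon$, and $\phi(\varepsilon z)/h\to\phi_0(z)$. Hence
$$\begin{aligned}
\|U_\varepsilon F\|&=O(|\varepsilon|^n)&&\text{if }F=O_{\rm pol}(\varepsilon^n),\\
\|U_\varepsilon F\|^2&\to\rho(0)\int_{\mathbb C}|F|^2e^{-2\phi_0}&&\text{for fixed }F\in\mathcal P.
\end{aligned}\tag{6}$$

The key point is that $K_\varepsilon$ annihilates holomorphic functions for every $\varepsilon$. So, for $f\in\mathbb C[z]$ and $p\in\mathcal P$, the singular factor $\varepsilon^{-2}$ disappears:
$$L_hU_\varepsilon(f+\varepsilon^2p)=U_\varepsilon\big(K_\varepsilon p+V_\varepsilon(f+\varepsilon^2p)\big)+O(e^{-c/h})\quad\text{in }L^2(M).\tag{7}$$
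The error comes from derivatives of $\chi$, on whose support $\phi$ has a positive lower bound.

## 3. A lemma on polynomials

For $\nu\in\mathbb R$, put
$$\mathcal R_\nu=\{K_0p+(V_0-\nu)f:\ p\in\mathcal P,\ f\in\mathbb C[z]\}\subset\mathcal P.$$

**Lemma 1.** *If $\nu\notin\{\mu_0,\mu_1,\dots\}$, then $\mathcal R_\nu=\mathcal P$. For each $j$, there is a non-zero $e_j\in\mathbb C[z]$ such that*
$$(V_0-\mu_j)e_j\in K_0\mathcal P\qquad\text{and}\qquad\mathcal R_{\mu_j}+\mathbb Ce_j=\mathcal P.$$

*Proof.* Since $\bar\partial$ maps $\mathcal P$ onto itself, $K_0\mathcal P=(w-\partial)\mathcal P$. Modulo this subspace,
$$wF\equiv\partial F\qquad(F\in\mathcal P).$$
Written as $\bar zF\equiv\partial F-\kappa zF$, this rule lowers the degree in $\bar z$. Hence $\mathcal P=K_0\mathcal P+\mathbb C[z]$.

We have $\bar w=z+\kappa\bar z=(1-\kappa^2)z+\kappa w$. For $f\in\mathbb C[z]$, two applications of the rule give
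$$|w|^2f\equiv\partial(\bar wf)=f+\bar wf'\equiv f+(1-\kappa^2)zf'+\kappa f''.$$
So $V_0f\equiv Tf$, where $T=\mu_0\big(1+(1-\kappa^2)z\partial+\kappa\partial^2\big)$. By (3),
$$Tz^k=\mu_kz^k+\text{terms of lower degree}.$$
The $\mu_k$ are distinct, so $\mathbb C[z]$ has a basis $e_0,e_1,\dots$ with $Te_k=\mu_ke_k$. Then $(V_0-\nu)e_k\equiv(\mu_k-\nu)e_k$. Thus $\mathcal R_\nu$ contains $K_0\mathcal P$ and every $e_k$ with $\mu_k\ne\nu$. All the claims follow. ∎

## 4. Quasimodes

**Lemma 2.** *For each $j$, there are complex numbers $\gamma_0=\mu_j,\gamma_1,\gamma_2,\dots$ such that, for every $N$,*
$$\operatorname{dist}\Big(\sum_{n=0}^N\gamma_n\varepsilon^n,\ \operatorname{Spec}L_{\varepsilon^2}\Big)=O(|\varepsilon|^{N+1}).$$

*Proof.* We solve
$$K_\varepsilon p+(V_\varepsilon-\gamma)(f+\varepsilon^2p)=0\tag{8}$$
in formal power series $f=\sum f_n\varepsilon^n$, $p=\sum p_n\varepsilon^n$ and $\gamma=\sum\gamma_n\varepsilon^n$, with $f_n\in\mathbb C[z]$, $p_n\in\mathcal P$ and $\gamma_n\in\mathbb C$.

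At order zero, the equation is $K_0p_0+(V_0-\gamma_0)f_0=0$. By Lemma 1 it has a solution with $f_0=e_j$ and $\gamma_0=\mu_j$. At order $n\ge1$, it is
$$K_0p_n+(V_0-\mu_j)f_n-\gamma_ne_j=r_n,$$
where $r_n\in\mathcal P$ depends only on the unknowns of index less than $n$. This is solvable because $\mathcal R_{\mu_j}+\mathbb Ce_j=\mathcal P$.

Now truncate $f$, $p$ and $\gamma$ after order $N$. The left side of (8) is then $O_{\rm pol}(\varepsilon^{N+1})$. By (6) and (7), the function $u=U_\varepsilon(f+\varepsilon^2p)\in C_c^\infty(\Omega)$ satisfies
$$\|(L_h-\gamma)u\|=O(|\varepsilon|^{N+1}),\qquad\|u\|^2\to\rho(0)\int_{\mathbb C}|e_j|^2e^{-2\phi_0}>0.$$
Since $L_h$ is self-adjoint, $\operatorname{dist}(\gamma,\operatorname{Spec}L_h)\le\|(L_h-\gamma)u\|/\|u\|$. ∎

## 5. There are no other eigenvalues

**Lemma 3.** *Suppose that, along a sequence $h\to0$, some $m\ge1$ eigenvalues of $L_h$, counted with multiplicity, converge to the same $\nu\in\mathbb R$. Then $m=1$ and $\nu\in\{\mu_0,\mu_1,\dots\}$.*

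*Proof.* Let $L_hu_h=\nu_hu_h$, with $\|u_h\|=1$ and $\nu_h\to\nu$. Take $\varepsilon=\sqrt h$ and set
$$v_h(z)=\varepsilon\,(\chi\rho\,u_h)(\varepsilon z),$$
extended by zero to $\mathbb C$.

*Compactness.* By (2), $\int_M(b-b_0)|u_h|^2\,dx_g\le h\nu_h$. So (4) gives
$$\int_\Omega|z|^2|u_h|^2\,dx_g+\int_{M\setminus\Omega}|u_h|^2\,dx_g\le Ch.\tag{9}$$
Also $\|(ih\,d+A)u_h\|^2=hb_0+h^2\nu_h\le Ch$. Since $|A|\le C|z|$ on $\Omega$, this and (9) give $\|h\,du_h\|^2_{L^2(\Omega)}\le Ch$. After rescaling, these bounds yield
$$\int_{\mathbb C}\big(|\nabla v_h|^2+(1+|z|^2)|v_h|^2\big)\le C.$$
By Rellich's theorem, $v_h\to v$ in $L^2(\mathbb C)$ along a subsequence.

*The limit is orthogonal to $e^{-\phi_0}\mathcal R_\nu$.* Let $F=K_0p+(V_0-\nu)f$, with $p\in\mathcal P$ and $f\in\mathbb C[z]$. By self-adjointness, (7) and (6),
$$0=\big\langle(L_h-\nu_h)U_\varepsilon(f+\varepsilon^2p),\,u_h\big\rangle=\langle U_\varepsilon F,u_h\rangle+o(1).$$
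By dominated convergence, $\mathbf 1_{\Omega/\varepsilon}\,e^{-\phi(\varepsilon z)/h}F\to e^{-\phi_0}F$ in $L^2(\mathbb C)$. Therefore
$$\langle U_\varepsilon F,u_h\rangle=\int_{\Omega/\varepsilon}e^{-\phi(\varepsilon z)/h}F\,\overline{v_h}\,dx\,dy\ \longrightarrow\ \int_{\mathbb C}e^{-\phi_0}F\,\bar v,$$
and the last integral vanishes.

*Counting.* Apply this to $m$ orthonormal eigenfunctions $u_h^1,\dots,u_h^m$, along a common subsequence. By (9) their mass concentrates at $x_0$, so
$$\int_{\mathbb C}v_h^k\,\overline{v_h^l}=\int_M\chi^2\rho\,u_h^k\,\overline{u_h^l}\,dx_g\ \longrightarrow\ \rho(0)\,\delta_{kl}.$$
The limits $v^1,\dots,v^m$ are thus linearly independent, and all are orthogonal to $e^{-\phi_0}\mathcal R_\nu$. Since $e^{-\phi_0}\mathcal P$ is dense in $L^2(\mathbb C)$, it follows that
$$m\le\dim(\mathcal P/\mathcal R_\nu).$$
By Lemma 1, this dimension is at most one, and it is zero unless $\nu$ is one of the $\mu_j$. ∎

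## 6. Proof of the Theorem

Fix $j$. By Lemma 2, $L_h$ has an eigenvalue within $o(1)$ of each of the distinct numbers $\mu_0<\dots<\mu_j$. Hence $\limsup_{h\to0}\nu_j(h)\le\mu_j$.

Since $L_h\ge0$, every sequence $h\to0$ has a subsequence along which $\nu_0(h),\dots,\nu_j(h)$ all converge. By Lemma 3, the limits are $j+1$ distinct members of $\{\mu_0,\mu_1,\dots\}$. The largest is therefore at least $\mu_j$. This proves that
$$\nu_j(h)\to\mu_j\qquad\text{for every }j.$$

Consequently, for small $h$, the eigenvalue $\nu_j(h)$ is simple and is the only eigenvalue of $L_h$ in a fixed neighbourhood of $\mu_j$. Lemma 2 now gives, for every $N$,
$$\nu_j(\varepsilon^2)=\sum_{n=0}^N\gamma_n\varepsilon^n+O(|\varepsilon|^{N+1})$$
as $\varepsilon\to0$ from either side. The left side is real and even in $\varepsilon$. By uniqueness of asymptotic expansions, every $\gamma_n$ is real, and $\gamma_n=0$ for odd $n$.

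Since $\lambda_j(h)=hb_0+h^2\nu_j(h)$, the Theorem follows with $c_{j,k}=\gamma_{2k}$. ∎
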